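\documentclass[11pt]{article}
\renewcommand{\baselinestretch}{1.2}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\newenvironment{keywords}{\noindent\small {\it Keywords\/}:}{\vskip 4pt}
\newenvironment{classification}{\noindent\small 2020 {\it Mathematics Subject Classification\/}:}{\vskip 12pt}

\newcommand{\tensor}{\otimes}
\newcommand{\vtensor}{\mathbin{\bar{\otimes}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\cb}{{\mathrm{cb}}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\WAP}{\mathcal{WAP}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bt}{\boldsymbol{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Factorization through reflexive Haagerup tensor products \\ by matrix multiplication}
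\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ and $N$ be von Neumann algebras, so that each element of $M \vtensor N$ determines a completely bounded map from $M_\ast$ to $N$. Suppose that the maps of $\bx$ and $\by$ factor through operator spaces $X$ and $Y$ whose Haagerup tensor product $X \tensor^h Y$ is reflexive. V.~Runde proved that the map of $\bx\by$ then factors through $X \tensor^h Y$, provided that $M$ and $N$ are injective. We give a short proof, which consists of multiplying two finite matrices and taking a weak limit, and which does not need injectivity. The same computation yields Runde's general factorization theorem for the shuffle map, without its slice map hypothesis.
\end{abstract}

\begin{keywords}
factorization; Haagerup tensor product; operator matrix; reflexive operator space; weak almost periodicity.
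\end{keywords}
\begin{classification}
Primary 47L25; Secondary 43A30, 46B10, 46L06, 46L07.
\end{classification}

\section*{Introduction}

The product of two weakly almost periodic functions on a locally compact group is weakly almost periodic. The corresponding question for a Hopf--von Neumann algebra $(M,\Gamma)$ concerns the space $\WAP(M_\ast)$ of weakly almost periodic functionals on the Banach algebra $M_\ast$. M.~Daws showed that this space is closed under multiplication when $M$ is abelian (\cite{Daw1}).

Behind this question is one about tensor products. For von Neumann algebras $M$ and $N$ and $\bx \in M \vtensor N$, consider the completely bounded map
\[
  \T_{M,N}\bx \colon M_\ast \to N, \quad f \mapsto (f \tensor \id)(\bx).
\]
If $\T_{M,N}\bx$ and $\T_{M,N}\by$ are weakly compact, $\T_{M,N}(\bx\by)$ need not be (\cite[Section 3]{Daw2}). V.~Runde found a sufficient condition: if $M$ and $N$ are injective, and if the two maps factor through operator spaces $X$ and $Y$ with $X \tensor^h Y$ reflexive, then $\T_{M,N}(\bx\by)$ factors through $X \tensor^h Y$ (\cite[Theorem 2.1]{Run}). He derived this from a factorization theorem for the shuffle map on normal Haagerup tensor products (\cite[Theorem 1.1]{Run}).

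The proofs in \cite{Run} are the only ones known to us. They use the slice map property $S_\sigma$ to represent the factors as normal spatial tensors, and they identify the Haagerup, extended Haagerup, and normal Haagerup tensor products of $X$ and $Y$. The factorization is then read off from two commutative diagrams of composition and shuffle maps.

We obtain both theorems from one computation. View $\bx$ and $\by$ as matrices with entries in $N$. The given factorizations lift them to bounded matrices with entries in $X$ and $Y$, respectively. The product of finite corners of the lifted matrices is a matrix over $X \tensor^h Y$, and the definition of the Haagerup norm bounds it. Reflexivity allows us to pass to the limit, and the limit lifts $\bx\by$.

This is carried out in Section 1. The theorem on von Neumann algebras (Theorem \ref{vNthm}) follows at once, with no use of shuffle maps or of extended or normal Haagerup tensor products. The theorem on the shuffle map (Theorem \ref{shufflethm}) follows because, in suitable representations, a shuffled tensor is a product of two operators. Neither injectivity nor property $S_\sigma$ is needed, and no result of \cite{Run} is used.

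The ingredients have precedents. Products of infinite matrices over operator spaces are a basic tool of Blecher and Smith (\cite{BS}) and of Effros and Ruan (\cite{ER2}), and representing a normal Haagerup tensor product by products of operators is a standard device of that theory. Expansions into operator matrices were applied to weak almost periodicity by Daws (\cite{Daw2}), following a suggestion of N.~Ozawa, and recently by Faal, Khosravi, and Ebrahimi Vishki (\cite{FKE}); these authors study norm convergence of the rows and columns. Our contribution is to multiply the lifted matrices, which gives Runde's factorization directly.

\section{A factorization theorem for products of operators}

Operator spaces are assumed to be complete, and our notation is that of \cite{ER}. A map \emph{factors through} an operator space $X$ if it equals $SR$, where $R$ is a completely bounded map into $X$ and $S$ is a completely bounded map defined on $X$. For Hilbert spaces $H$ and $K$ and $\bx \in \B(H \tensor_2 K)$, we write $\T\bx$ for $\T_{\B(H),\B(K)}\bx$. If $V \subset \B(H)$ is a weak$^\ast$ closed subspace, its predual $V_\ast$ is the operator space quotient of $\B(H)_\ast$ under $\omega \mapsto \omega|_V$.

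We need three textbook properties of the Haagerup tensor product $Z = X_1 \tensor^h X_2$ of arbitrary operator spaces (\cite[Chapter 9]{ER}).
\begin{enumerate}[(H1)]
\item For $a \in M_n(X_1)$ and $b \in M_n(X_2)$, the matrix $a \odot b := \left[ \sum_l a_{il} \tensor b_{lk} \right]_{i,k} \in M_n(Z)$ has norm at most $\|a\| \|b\|$.
\item For $S_j \in \CB(X_j,\B(K))$, the formula $(S_1 \cdot S_2)(\xi_1 \tensor \xi_2) := (S_1\xi_1)(S_2\xi_2)$ defines a map $S_1 \cdot S_2 \in \CB(Z,\B(K))$ with $\|S_1 \cdot S_2\|_\cb \leq \|S_1\|_\cb \|S_2\|_\cb$.
\item The functionals $\phi_1 \cdot \phi_2$ with $\phi_j \in X_j^\ast$ separate the points of $Z$.
\end{enumerate}
The first two are immediate from the definition of the Haagerup norm. For (H3), recall that each $\Phi \in Z^\ast$ has the form $\xi_1 \tensor \xi_2 \mapsto \alpha(\xi_1)\beta(\xi_2)$, with a Hilbert space $L$ and completely bounded maps $\alpha \colon X_1 \to \B(L,\mathbb{C})$ and $\beta \colon X_2 \to \B(\mathbb{C},L)$ (\cite[Theorem 9.4.3]{ER}). Inserting finite rank projections between $\alpha$ and $\beta$ exhibits $\Phi$ as the pointwise limit of a bounded net of finite sums of functionals $\phi_1 \cdot \phi_2$.

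\begin{theorem} \label{mainthm}
Let $V \subset \B(H)$ and $W \subset \B(K)$ be weak$^\ast$ closed subspaces, and let $X_1$ and $X_2$ be operator spaces such that $Z := X_1 \tensor^h X_2$ is reflexive. For $j = 1,2$, let $\bx_j \in \B(H \tensor_2 K)$ satisfy $\T\bx_j = S_jR_j$ with $R_j \in \CB(\B(H)_\ast,X_j)$ and $S_j \in \CB(X_j,\B(K))$. Suppose that:
\begin{enumerate}[\rm (a)]
\item $(R_1^\ast\phi_1)(R_2^\ast\phi_2) \in V$ for all $\phi_1 \in X_1^\ast$ and $\phi_2 \in X_2^\ast$;
\item $(S_1\xi_1)(S_2\xi_2) \in W$ for all $\xi_1 \in X_1$ and $\xi_2 \in X_2$.
\end{enumerate}
Then there are $R \in \CB(V_\ast,Z)$ and $S \in \CB(Z,W)$ such that
\[
  \T(\bx_1\bx_2)\,\omega = SR(\omega|_V) \qquad (\omega \in \B(H)_\ast).
\]
Moreover, $\|R\|_\cb \leq \|R_1\|_\cb\|R_2\|_\cb$ and $\|S\|_\cb \leq \|S_1\|_\cb\|S_2\|_\cb$.
\end{theorem}

Conditions (a) and (b) serve only to locate the domain of $R$ and the range of $S$. The factorization itself comes from the following lemma. It matters that the map constructed there does not depend on $K$, $S_1$, or $S_2$, since we shall use it twice.

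\begin{lemma} \label{matrixlem}
Let $Z = X_1 \tensor^h X_2$ be reflexive, and let $R_j \in \CB(\B(H)_\ast,X_j)$ for $j=1,2$. Then there is $\tilde{R} \in \CB(\B(H)_\ast,Z)$ with $\|\tilde{R}\|_\cb \leq \|R_1\|_\cb\|R_2\|_\cb$ such that
\[
  \T(\bx_1\bx_2) = (S_1 \cdot S_2)\tilde{R}
\]
whenever $K$ is a Hilbert space and $S_j \in \CB(X_j,\B(K))$ and $\bx_j \in \B(H \tensor_2 K)$ satisfy $\T\bx_j = S_jR_j$ for $j=1,2$.
\end{lemma}

\begin{proof}
Set $C := \|R_1\|_\cb\|R_2\|_\cb$. Fix an orthonormal basis of $H$, indexed by a set $I$. Let $e_{ik} \in \B(H)$ be the associated matrix units, and let $\omega_{ik} \in \B(H)_\ast$ assign to an operator its $(i,k)$ entry.

For finite $J \subset I$, the matrix $[\omega_{ik}]_{i,k \in J}$ has norm at most one in $M_J(\B(H)_\ast)$, because it represents the compression $\B(H) \to M_J$. By (H1),
\[
  c := [R_1\omega_{ik}]_{i,k \in J} \odot [R_2\omega_{ik}]_{i,k \in J} \in M_J(Z)
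\]
has norm at most $C$. Define $R_J \colon \B(H)_\ast \to Z$ by
\[
  R_J\omega := \sum_{i,k \in J} \omega(e_{ik})\,c_{ik}
  = \sum_{i,l,k \in J} \omega(e_{ik}) \, R_1\omega_{il} \tensor R_2\omega_{lk}.
\]
An element of $M_m(\B(H)_\ast)$ is a normal map $\Omega \colon \B(H) \to M_m$ with norm $\|\Omega\|_\cb$, and the $m$-th amplification of $R_J$ sends it to $(\Omega|_{M_J} \tensor \id_Z)(c)$. Hence $\|R_J\|_\cb \leq C$.

Choose an ultrafilter $\mathcal{U}$ on the finite subsets of $I$ that refines the order filter. Since $Z$ is reflexive, the weak limit $\tilde{R}\omega := \lim_{\mathcal{U}} R_J\omega$ exists for each $\omega$. The map $\tilde{R}$ is linear, and $\|\tilde{R}\|_\cb \leq C$ because closed balls of $M_m(Z)$ are weakly closed.

Now let $K$, $S_j$, and $\bx_j$ be as in the statement. Then $S_jR_j\omega_{ik} = (\omega_{ik} \tensor \id)(\bx_j)$ is the $(i,k)$ entry of $\bx_j$, viewed as a matrix over $\B(K)$. With $p_J := \sum_{i \in J} e_{ii} \tensor 1$, matrix multiplication therefore gives
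\[
  (S_1 \cdot S_2)R_J\omega
  = \sum_{i,l,k \in J} \omega(e_{ik}) \, (S_1R_1\omega_{il})(S_2R_2\omega_{lk})
  = (\omega \tensor \id)(p_J\bx_1p_J\bx_2p_J).
\]
Along $\mathcal{U}$, the left hand side tends weakly to $(S_1 \cdot S_2)\tilde{R}\omega$. The bounded net $p_J\bx_1p_J\bx_2p_J$ tends strongly to $\bx_1\bx_2$, so the right hand side tends to $(\omega \tensor \id)(\bx_1\bx_2)$ in the weak$^\ast$ topology. The two limits are thus equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\tilde{R}$ be as in Lemma \ref{matrixlem}, and set $S := S_1 \cdot S_2$. Then $\T(\bx_1\bx_2) = S\tilde{R}$, and $S$ takes its values in $W$ by (b).

Apply the lemma again, this time to the Hilbert space $\mathbb{C}$, functionals $\phi_j \in X_j^\ast$, and the operators $R_j^\ast\phi_j \in \B(H)$. It yields
\[
  (\phi_1 \cdot \phi_2)(\tilde{R}\omega) = \omega\big((R_1^\ast\phi_1)(R_2^\ast\phi_2)\big) \qquad (\omega \in \B(H)_\ast).
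\]
If $\omega|_V = 0$, the right hand side vanishes by (a), so $\tilde{R}\omega = 0$ by (H3). Hence $\tilde{R}$ induces a map $R$ on the quotient $V_\ast$, with the same completely bounded norm.
\end{proof}

\begin{remark}
In place of reflexivity, it suffices that $Z$ contain no isomorphic copy of $c_0$. Indeed, for fixed $i$ and $k$, the finite subsums of $\sum_l R_1\omega_{il} \tensor R_2\omega_{lk}$ have norm at most $C$. In a Banach space not containing $c_0$, a series with bounded finite subsums converges unconditionally (\cite{BP}). So the net $(R_J\omega_{ik})_J$ converges in norm. As the $R_J$ are uniformly bounded and the $\omega_{ik}$ span a dense subspace, $(R_J\omega)_J$ converges in norm for every $\omega$. The rest of the proof is unchanged.
\end{remark}

\section{Von Neumann algebra tensor products and the shuffle map}

We first recover \cite[Theorem 2.1]{Run}, now for all von Neumann algebras.

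\begin{theorem} \label{vNthm}
Let $M$ and $N$ be von Neumann algebras, and let $X$ and $Y$ be operator spaces with $X \tensor^h Y$ reflexive. If $\bx,\by \in M \vtensor N$ are such that $\T_{M,N}\bx$ factors through $X$ and $\T_{M,N}\by$ factors through $Y$, then $\T_{M,N}(\bx\by)$ factors through $X \tensor^h Y$.
\end{theorem}

\begin{proof}
Let $M$ and $N$ act on $H$ and $K$, and let $q \colon \B(H)_\ast \to M_\ast$ be the restriction map. If $\T_{M,N}\bx = S_1R_1$ and $\T_{M,N}\by = S_2R_2$ are the given factorizations, then $\T\bx = S_1(R_1q)$ and $\T\by = S_2(R_2q)$. The maps $(R_jq)^\ast$ take their values in the algebra $M$, and the maps $S_j$ take theirs in the algebra $N$. So Theorem \ref{mainthm} applies with $V = M$ and $W = N$, and gives $\T_{M,N}(\bx\by) = SR$.
\end{proof}

The next statement was obtained for injective $M$ and $N$ in \cite[Corollary 2.2]{Run}, and it is deduced here in the same way.

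\begin{corollary} \label{colcor}
For any von Neumann algebras $M$ and $N$, the elements $\bx \in M \vtensor N$ for which $\T_{M,N}\bx$ factors through a column Hilbert space form an algebra.
\end{corollary}

\begin{proof}
For sums, use the Hilbert space direct sum. For products, use Theorem \ref{vNthm} and the identity $H_c \tensor^h K_c = (H \tensor_2 K)_c$ (\cite[Proposition 9.3.5]{ER}).
\end{proof}

To state Runde's general theorem, we need some notation. For operator spaces $E$ and $F$, the normal spatial tensor product $E^\ast \vtensor F^\ast$ is the weak$^\ast$ closure of $E^\ast \tensor F^\ast$ in $(E \hat{\tensor} F)^\ast = \CB(E,F^\ast)$ (\cite[Chapter 7]{ER}). We write $\T_{E^\ast,F^\ast}\bt$ for $\bt \in E^\ast \vtensor F^\ast$ regarded as a map from $E$ to $F^\ast$. Weak$^\ast$ continuous complete contractions $\alpha \colon E^\ast \to \B(H)$ and $\beta \colon F^\ast \to \B(K)$ induce a weak$^\ast$ continuous map $\alpha \tensor \beta \colon E^\ast \vtensor F^\ast \to \B(H \tensor_2 K)$, namely the restriction of $(\alpha_\ast \hat{\tensor} \beta_\ast)^\ast$. By its definition,
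\begin{equation} \label{natural}
  \T\big((\alpha \tensor \beta)(\bt)\big) = \beta \, (\T_{E^\ast,F^\ast}\bt) \, \alpha_\ast.
\end{equation}

The normal Haagerup tensor product $E_1^\ast \tensor^{\sigma h} E_2^\ast$ is the dual of the extended Haagerup tensor product $E_1 \tensor^{eh} E_2$. The canonical bilinear map from $E_1^\ast \times E_2^\ast$ into it is separately weak$^\ast$ continuous and multiplicatively contractive (\cite[Section 5]{ER2}). The \emph{shuffle map}
\[
  \mathcal{S}_\sigma \colon (E_1^\ast \vtensor F_1^\ast) \tensor^{\sigma h} (E_2^\ast \vtensor F_2^\ast) \to (E_1^\ast \tensor^{\sigma h} E_2^\ast) \vtensor (F_1^\ast \tensor^{\sigma h} F_2^\ast)
\]
is the weak$^\ast$ continuous linear map sending $(u_1 \tensor v_1) \tensor (u_2 \tensor v_2)$ to $(u_1 \tensor u_2) \tensor (v_1 \tensor v_2)$ (\cite[Theorem 6.1]{ER2}).

The following is \cite[Theorem 1.1]{Run}, except that $E_1^\ast$, $F_1^\ast$, $E_2^\ast$, and $F_2^\ast$ are not required to have property $S_\sigma$.

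\begin{theorem} \label{shufflethm}
For $j=1,2$, let $E_j$, $F_j$, and $X_j$ be operator spaces, and let $\bt_j \in E_j^\ast \vtensor F_j^\ast$ be such that $\T_{E_j^\ast,F_j^\ast}\bt_j$ factors through $X_j$. If $X_1 \tensor^h X_2$ is reflexive, then
\[
  T := \T_{E_1^\ast \tensor^{\sigma h} E_2^\ast,\, F_1^\ast \tensor^{\sigma h} F_2^\ast}\big(\mathcal{S}_\sigma(\bt_1 \tensor \bt_2)\big) \colon E_1 \tensor^{eh} E_2 \to F_1^\ast \tensor^{\sigma h} F_2^\ast
\]
factors through $X_1 \tensor^h X_2$.
\end{theorem}

The proof uses the standard representation of normal bilinear maps (\cite[Theorem 1.6.10]{BLM}; see also \cite[Section 5]{ER2}): a separately weak$^\ast$ continuous, multiplicatively contractive bilinear map $E_1^\ast \times E_2^\ast \to \B(H_0)$ has the form $(u_1,u_2) \mapsto \pi_1(u_1)\pi_2(u_2)$, with a Hilbert space $L$ and weak$^\ast$ continuous complete contractions $\pi_1 \colon E_1^\ast \to \B(L,H_0)$ and $\pi_2 \colon E_2^\ast \to \B(H_0,L)$.

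\begin{proof}[Proof of Theorem \ref{shufflethm}]
Choose a weak$^\ast$ continuous complete isometry $\pi$ of $E_1^\ast \tensor^{\sigma h} E_2^\ast$ into some $\B(H_0)$ (\cite[Proposition 3.2.4]{ER}), and represent $(u_1,u_2) \mapsto \pi(u_1 \tensor u_2)$ as above. We regard $\pi$, $\pi_1$, and $\pi_2$ as maps into corners of $\B(H)$, where $H := H_0 \oplus L$. Doing the same for $F_1^\ast \tensor^{\sigma h} F_2^\ast$, we obtain maps $\rho$, $\rho_1$, and $\rho_2$ into some $\B(K)$. Thus
\begin{equation} \label{products}
  \pi(u_1 \tensor u_2) = \pi_1(u_1)\pi_2(u_2), \qquad \rho(v_1 \tensor v_2) = \rho_1(v_1)\rho_2(v_2)
\end{equation}
for $u_j \in E_j^\ast$ and $v_j \in F_j^\ast$. The ranges $V$ of $\pi$ and $W$ of $\rho$ are weak$^\ast$ closed. Moreover, $\pi$ identifies $V_\ast$ completely isometrically with $E_1 \tensor^{eh} E_2$, and $\omega|_V$ with $\pi_\ast\omega$.

Set $\bx_j := (\pi_j \tensor \rho_j)(\bt_j)$. Then
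\begin{equation} \label{shuffleeq}
  (\pi \tensor \rho)\big(\mathcal{S}_\sigma(\bt_1 \tensor \bt_2)\big) = \bx_1\bx_2.
\end{equation}
Indeed, both sides are bilinear and separately weak$^\ast$ continuous in $(\bt_1,\bt_2)$, and by (\ref{products}) they agree on elementary tensors.

Let $\T_{E_j^\ast,F_j^\ast}\bt_j = S_jR_j$ be the given factorizations. By (\ref{natural}), we have $\T\bx_j = (\rho_jS_j)(R_j\pi_{j\ast})$. Since $(R_j\pi_{j\ast})^\ast = \pi_jR_j^\ast$, conditions (a) and (b) of Theorem \ref{mainthm} hold by (\ref{products}). That theorem, together with (\ref{natural}) and (\ref{shuffleeq}), gives
\[
  \rho \, T \, \pi_\ast = \T(\bx_1\bx_2) = SR\,\pi_\ast
\]
with $R \in \CB(E_1 \tensor^{eh} E_2, X_1 \tensor^h X_2)$ and $S \in \CB(X_1 \tensor^h X_2,W)$. As $\pi_\ast$ is onto and $\rho$ is a complete isometry onto $W$, we conclude that $T = (\rho^{-1}S)R$.
\end{proof}

\section{Consequences for Hopf--von Neumann algebras}

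Let $(M,\Gamma)$ be a Hopf--von Neumann algebra, that is, let $\Gamma \colon M \to M \vtensor M$ be a faithful, normal, unital, co-associative $^\ast$-homomorphism. The product of $M_\ast$ is the preadjoint of $\Gamma$, so the orbit map $f \mapsto x \cdot f$ of $x \in M$ is $\T_{M,M}(\Gamma x)$. The space $\WAP(M_\ast)$ consists of those $x$ whose orbit map is weakly compact.

\begin{corollary}
Let $(M,\Gamma)$ be any Hopf--von Neumann algebra.
\begin{enumerate}[\rm (i)]
\item If the orbit maps of $x,y \in M$ factor through $X$ and $Y$, respectively, and if $X \tensor^h Y$ is reflexive, then $xy \in \WAP(M_\ast)$.
\item The elements of $M$ whose orbit maps factor through a column Hilbert space form a subalgebra of $M$ contained in $\WAP(M_\ast)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\Gamma(xy) = (\Gamma x)(\Gamma y)$, and a map that factors through a reflexive space is weakly compact. Now apply Theorem \ref{vNthm} and Corollary \ref{colcor}.
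\end{proof}

\begin{remark}
Since $M$ need not be injective, the corollary covers the group von Neumann algebra $\VN(G)$ of every locally compact group $G$.
\end{remark}

\renewcommand{\baselinestretch}{1.0}
\end{document}
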